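\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Cantor}{\{0,1\}^{\N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Fan tightness, groupability, and products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The covering properties of Menger and Hurewicz have local forms: countable fan
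tightness and its groupable version. Under the Continuum Hypothesis, neither is
preserved by products of countable spaces. We prove that in the Miller model, a
finite product of spaces with countable fan tightness has countable fan tightness
as soon as it has countable tightness. The same holds for the groupable version in
the Laver model.

The method also applies to selections from dense sets. In the Laver model, finite
products of countable H-separable spaces are H-separable, and finite products of
countable Fr\'echet spaces are M-separable. This answers questions of Repov\v{s} and
Zdomskyy and of Bardyla, Maesano, and Zdomskyy. In the Miller model, the product
theorem for M-separable function spaces extends to all locally convex spaces.
\end{abstract}

\maketitle

\section{Introduction}

All spaces in this paper are Hausdorff. A space $X$ has \emph{countable fan
tightness} \cite{Arh} if:
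\begin{quote}
Whenever a point $x$ is in the closure of each of the sets $A_0,A_1,\dots\sub X$,
there are finite sets $F_n\sub A_n$ such that $x$ is in the closure of
$\bigcup_nF_n$.
\end{quote}
This is the local form of Menger's covering property. Recall that a space is
\emph{Menger} if from any open covers $\cU_0,\cU_1,\dots$ one can select finite sets
$\cV_n\sub\cU_n$ so that each point is in $\bigcup\cV_n$ for infinitely many $n$. It
is \emph{Hurewicz} if this can be achieved for all but finitely many $n$.

The difference between these two properties is a matter of grouping. Ko\v{c}inac and
Scheepers \cite{KS} showed that the Hurewicz property amounts to selecting a
\emph{groupable} cover, and Tsaban \cite{Tsaban} proved that for zero-dimensional
separable metrizable spaces it suffices that every large open cover has a groupable
subcover. The corresponding local property, $\mathsf{S}_{fin}(\Omega_x,\Omega_x^{gp})$
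in the notation of \cite{KS}, will be called \emph{groupable fan tightness}:
\begin{quote}
Whenever $x\in\overline{A_n}\sm A_n$ for all $n$, there are finite sets $F_n\sub A_n$
and a partition of $\bigcup_nF_n$ into nonempty finite sets $P_0,P_1,\dots$ such that
each neighborhood of $x$ meets all but finitely many $P_j$.
\end{quote}
For a Tychonoff space $Z$, the function space $C_p(Z)$ has countable fan tightness
exactly when all finite powers of $Z$ are Menger \cite{Arh}, and groupable fan
tightness exactly when they are all Hurewicz \cite{KS}.

A third form of these properties concerns dense sets \cite{Sch,BBM}. A space is
\emph{M-separable} if from any dense sets $D_0,D_1,\dots$ one can select finite sets
$F_n\sub D_n$ with dense union. It is \emph{H-separable} if the selection can be made
so that each nonempty open set meets all but finitely many $F_n$, and
\emph{mH-separable} if this is possible whenever the sequence is decreasing.

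A basic problem about all of these properties is whether they are preserved by
products. Under the Continuum Hypothesis they are not \cite{MTZ}, so one asks
whether preservation is consistent. For covers of metrizable spaces this is known.
The Menger property is productive in the Miller model \cite{Z18}. In the Laver model,
products of two Hurewicz spaces are Menger \cite{RZ17}, and even Hurewicz \cite{Z19}.

These theorems pass to function spaces, but for other spaces there may be no covering
property to which they apply. For example, the filter dual to a maximal almost
disjoint family is the neighborhood filter of a countable space with countable fan
tightness, and some of these filters are not Menger subsets of the Cantor space
\cite{CRZ}. The positive results for the local and dense forms have accordingly been
partial. In the Miller model, if $Z$ is separable metrizable and $C_p(Z)$ is
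M-separable, then so is its product with every countable M-separable space
\cite{RZ20}. In the Laver model, the product of two countable H-separable spaces is
M-separable \cite{RZ18}, and even mH-separable \cite{BMZ}. Products of two countable
Fr\'echet spaces are M-separable under the Proper Forcing Axiom \cite{BD12} and in
certain models of Martin's Axiom for $\sigma$-linked posets \cite{Dow25}. Finally,
Todor\v{c}evi\'c \cite{Tod} proved from the Open Coloring Axiom that a Fr\'echet
product of two strongly Fr\'echet spaces is strongly Fr\'echet.

In this paper we settle the product problem for the two local properties, for
arbitrary spaces. Each of them implies countable tightness, and we show that,
consistently, this is the only obstruction (Theorem~\ref{main}):
\begin{quote}
In the Miller model, countable fan tightness is preserved by finite products of
countable tightness. In the Laver model, so is groupable fan tightness.
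\end{quote}
In particular, for each of these properties, its productivity in the class of
countable spaces is independent of ZFC.

The same method settles the problem for H-separability (Theorem~\ref{Hsep}): in the
Laver model, finite products of countable H-separable spaces are H-separable. This
answers a question from the introduction of \cite{RZ18}, and parts (2) and (3) of
\cite[Question 1.5]{BMZ} for H-separable spaces. We also show that finite products of
countable Fr\'echet spaces are M-separable in both models (Theorem~\ref{Frechet});
for the Laver model, this was asked in \cite{RZ18}. The theorem of \cite{RZ20} is
extended from function spaces to all locally convex spaces (Theorem~\ref{convex}).

The forcing enters only through a separation principle, which we prove using
slaloms. It says that a set can be kept away from a $\sigma$-compact set $C$ if it
can be kept away from each countable subset of $C$. The forcing analysis behind it
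is due to Laver, Miller, and Zdomskyy. The main new idea is that no covering property
of the neighborhood filters is needed in order to apply it. An ultrafilter on the
product divides any countable set of obstructions among the factors, and each factor
then receives a \emph{decreasing} sequence of sets, which fan tightness can handle.

\section{Two models and one separation principle}

The \emph{Laver model} \cite{Laver} and the \emph{Miller model} \cite{Miller} are
obtained from a model of GCH by a countable support iteration, of length $\omega_2$,
of Laver forcing and of Miller forcing, respectively. From now on we work in one of
these two models. A statement that does not name a model is asserted for both.

Let $M_\alpha$ be the model obtained after $\alpha$ steps. We use the following
standard facts; see \cite[Chapters 6 and 7]{BJ}, \cite[Section 11]{Blass}, and
\cite{BS}.
\begin{enumerate}
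\item[(F1)] Cardinals are preserved. For $\alpha<\omega_2$, the model $M_\alpha$ has
$\aleph_1$ reals. If $\alpha\le\omega_2$ has uncountable cofinality, then each real
in $M_\alpha$ belongs to $M_\beta$ for some $\beta<\alpha$.
\item[(F2)] The final model has the \emph{Laver property} over each $M_\alpha$: if
$\langle I_n:n\in\N\rangle\in M_\alpha$ is a sequence of finite sets and
$f\in\prod_nI_n$, then there is a slalom $S\in M_\alpha$ with
$f(n)\in S(n)\sub I_n$ and $|S(n)|\le2^n$ for all $n$.
\item[(F3)] In the Laver model, $\mathfrak b=\aleph_2$. In the Miller model,
$\mathfrak d=\aleph_2$.
\item[(F4)] In the Miller model, for each nonprincipal ultrafilter $\cU$ on $\N$
there is a finite-to-one map $\pi\colon\N\to\N$ such that the ultrafilter
$\pi(\cU)=\{E:\pi^{-1}[E]\in\cU\}$ has a base of cardinality $\aleph_1$.
\end{enumerate}
Fact (F4) holds because, in that model, any two nonprincipal ultrafilters have a
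common finite-to-one image, and one of them can be taken to have a base of
cardinality $\aleph_1$.

A Miller condition is a tree $T\sub\N^{<\N}$ in which each node has either one or
infinitely many immediate successors, and each node extends to a splitting node. Its
\emph{stem} is its shortest splitting node. It is a Laver condition if every node
extending the stem splits. For $t\in T$, we write $T_t$ for the tree of nodes of $T$
comparable with $t$.

The following lemma is a version of Laver's analysis of names for reals
\cite[Lemma 14]{Laver} and of its counterpart for Miller forcing, as they are used in
\cite{Z18,Z19}. We derive both cases from (F2).

\begin{lem}\label{slalom}
Let $\alpha<\omega_2$ and $z\in\Cantor$. There are a set $Q\sub\Cantor$, which
belongs to $M_\alpha$ and is countable there, and a compact set $K\ni z$ coded in
$M_{\alpha+1}$, such that every open set that is coded in $M_\alpha$ and contains $Q$
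also contains $K$.
\end{lem}

\begin{proof}
Let $m\in\N^\N$ be the generic real added at step $\alpha$. By (F2), there is
$S\in M_{\alpha+1}$ such that, for each $n$, the set $S(n)$ consists of at most $2^n$
binary strings of length $m(n)$, and $z\rest m(n)\in S(n)$. Put
$$K=\{y\in\Cantor: y\rest m(n)\in S(n)\text{ for all }n\}.$$
Work in $M_\alpha$, and fix a name $\dot S$ for $S$ such that $\dot S(n)$ is forced to
be a nonempty set of at most $2^n$ binary strings of length $\dot m(n)$.

Call a condition $T$ \emph{prepared} if for each splitting node $s$ of $T$ there is a
finite set $Q_s\sub\Cantor$ with the following property. For each $N$, and all but
finitely many $k$ with $s\cat k\in T$, the condition $T_{s\cat k}$ forces that every
string in $\dot S(|s|)$ extends $u\rest N$ for some $u\in Q_s$.

The prepared conditions are dense. Indeed, let $T$ have stem $s$, and let $n=|s|$.
For each $k$ with $s\cat k\in T$, choose a condition $T^k\sub T_{s\cat k}$ deciding
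$\dot S(n)$. In the case of Laver forcing, choose $T^k$ with stem $s\cat k$. This is
possible because there are only finitely many possible values below $T_{s\cat k}$,
and a Laver condition can be extended to decide any statement without changing its
stem. List the decided value as $\sigma^k_1,\dots,\sigma^k_{2^n}$, allowing
repetitions. These strings have length $k$. By compactness, there is an infinite set
of numbers $k$ along which each $\sigma^k_j$ converges to a point $u_j\in\Cantor$.
Keep only these $k$, and let $Q_s=\{u_1,\dots,u_{2^n}\}$. Now repeat this step with
each remaining $T^k$ in place of $T$, and so on. The stems met in this recursion,
with their initial segments, form a prepared condition contained in $T$.

Take a prepared condition $T$ in the generic filter, and let $Q=\bigcup_sQ_s$.
Suppose that an open set $O\supseteq Q$ is coded in $M_\alpha$, as a union of basic
open sets. Let $T'\sub T$ be a condition, with stem $s$. Then $s$ is a splitting node
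of $T$. Choose $N$ such that, for each $u\in Q_s$, the cylinder determined by
$u\rest N$ lies in one of these basic open sets. For large $k$ with $s\cat k\in T'$,
the condition $T'_{s\cat k}$ forces that all cylinders determined by members of
$\dot S(|s|)$ lie in $O$. By genericity, there is $n$ such that all cylinders
determined by members of $S(n)$ lie in $O$. Thus $K\sub O$.
\end{proof}

Let $X$ and $Y$ be subsets of a compact zero-dimensional metrizable space. We say
that $X$ is \emph{separated from} $Y$ if $X$ is covered by at most $\aleph_1$ compact
sets, each disjoint from $Y$. We may always regard the ambient space as a closed
subset of the Cantor space. Taking intersections and products of compact sets gives
two rules:
\begin{enumerate}
\item[(R1)] If $X$ is separated from $Y$ and from $Y'$, then it is separated from
$Y\cup Y'$.
\item[(R2)] If $X_i$ is separated from $Y_i$ for $i=1,\dots,d$, then
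$X_1\times\dots\times X_d$ is separated from the set of all $(z_1,\dots,z_d)$ such
that $z_i\in Y_i$ for some $i$.
\end{enumerate}

The next theorem is a relative form of the concentration lemmas of Zdomskyy
\cite{Z18,Z19}. It makes no assumption on $X$ apart from its position with respect
to $C$.

\begin{thm}\label{separation}
Let $X,C\sub\Cantor$, where $C$ is $\sigma$-compact. If $X$ is separated from each
countable subset of $C$, then $X$ is separated from $C$.
\end{thm}

\begin{proof}
Write $C=\bigcup_nC_n$ with each $C_n$ compact. For each countable set
$Q\sub\Cantor$, fix a family $\cK(Q)$ of at most $\aleph_1$ compact sets witnessing
that $X$ is separated from $Q\cap C$.

Let $\beta<\omega_2$. By (F1), only $\aleph_1$ countable sets $Q$ have an enumeration
in $M_\beta$, and all members of the corresponding families $\cK(Q)$ are coded in a
single $M_{\beta'}$, $\beta'<\omega_2$. Iterating this $\omega_1$ times, we find
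$\alpha<\omega_2$ of cofinality $\omega_1$ such that all sets $C_n$ are coded in
$M_\alpha$, and so are all members of $\cK(Q)$ whenever $Q$ has an enumeration in
$M_\alpha$.

Let $z\in X$, and take $Q$ and $K$ from Lemma~\ref{slalom}. Choose $L\in\cK(Q)$ with
$z\in L$. For each $n$, the complement of $L\cap C_n$ is an open set that is coded in
$M_\alpha$ and contains $Q$. It therefore contains $K$. Hence the compact set
$K\cap L$ contains $z$ and is disjoint from $C$. It is coded in $M_{\alpha+1}$, and
only $\aleph_1$ compact sets are coded there.
\end{proof}

One convention will let us treat the two models together. We say that a statement
about $n$ holds \emph{often} if it holds
\begin{quote}
for infinitely many $n$, when we work in the Miller model;\\
for all but finitely many $n$, when we work in the Laver model.
\end{quote}
With this convention, (F3) says that for any functions $g_\xi\in\N^\N$,
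$\xi<\omega_1$, there is $g\in\N^\N$ such that, for each $\xi$, we often have
$g_\xi(n)\le g(n)$.

\begin{lem}\label{select}
Let $X$ be a subset of a compact zero-dimensional metrizable space, and let
$\cU_0,\cU_1,\dots$ be families of open subsets of that space. Assume that $X$ is
separated from every countable set disjoint from $G=\bigcap_n\bigcup\cU_n$. Then
there are finite sets $\cV_n\sub\cU_n$ such that each point of $X$ is often in
$\bigcup\cV_n$.
\end{lem}

\begin{proof}
We may assume that $X\neq\emptyset$ and that each $\cU_n$ is countable, say
$\cU_n=\{U^n_k:k\in\N\}$. The complement of $G$ is $\sigma$-compact. By
Theorem~\ref{separation}, $X$ is covered by compact sets $K_\xi\sub G$,
$\xi<\omega_1$. Choose $g_\xi(n)$ such that
$K_\xi\sub\bigcup_{k\le g_\xi(n)}U^n_k$. Take $g$ as above, and let
$\cV_n=\{U^n_k:k\le g(n)\}$.
\end{proof}

In the other direction, selections yield separation. For a countable set $\Omega$, we
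identify $P(\Omega)$ with the compact space $\{0,1\}^\Omega$.

\begin{lem}\label{control}
Let $\Omega$ be countable, let $\cF\sub P(\Omega)$ be closed under finite
intersections, and let $A_0,A_1,\dots\sub\Omega$. Assume that there are finite sets
$F_n\sub\Omega\sm(A_0\cup\dots\cup A_n)$ such that each member of $\cF$ often meets
$F_n$. Then $\cF$ is separated from $\{A_l:l\in\N\}$.
\end{lem}

\begin{proof}
For $A\sub\Omega$, let $I(A)=\{n:A\cap F_n\neq\emptyset\}$. Each set $I(A_l)$ is
finite. In the Laver model, the compact sets $\{A: [k,\infty)\sub I(A)\}$, $k\in\N$,
cover $\cF$ and contain no $A_l$.

Consider the Miller model. The sets $I(A)$, $A\in\cF$, are infinite, and
$I(A\cap B)\sub I(A)\cap I(B)$. They therefore belong to a nonprincipal ultrafilter
$\cU$. By (F4), take a finite-to-one map $\pi$ and a base $\cB$ of $\pi(\cU)$ with
$|\cB|=\aleph_1$. For $E\in\cB$, let
$$K_E=\{A\sub\Omega:E\sub\pi[I(A)]\}.$$
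This set is compact, since for each $j$ the statement $j\in\pi[I(A)]$ says that $A$
meets the finite set $\bigcup_{\pi(n)=j}F_n$. As $E$ is infinite, $K_E$ contains no
$A_l$. If $A\in\cF$, then $\pi[I(A)]\in\pi(\cU)$, and thus $A\in K_E$ for some
$E\in\cB$.
\end{proof}

\section{The main theorem}

\begin{thm}\label{main}
Let $X_1,\dots,X_d$ be spaces whose product $X$ has countable tightness.
\begin{enumerate}
\item In the Miller model, if each $X_i$ has countable fan tightness, then so does
$X$.
\item In the Laver model, if each $X_i$ has groupable fan tightness, then so does
$X$.
\end{enumerate}
\end{thm}

We first put the two properties in a common form, using decreasing sequences as
Gruenhage and Sakai \cite{GS} did for dense sets. Consider the following property of
a point $x$:
\begin{quote}
$(\mathrm L)$\quad For each decreasing sequence of sets $A_n$ with
$x\in\overline{A_n}$, there are finite sets $F_n\sub A_n$ such that each neighborhood
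of $x$ often meets $F_n$.
\end{quote}

\begin{lem}\label{monotone}
A space satisfies $(\mathrm L)$ at every point if, and only if, it has countable fan
tightness (in the Miller model) or groupable fan tightness (in the Laver model).
\end{lem}

\begin{proof}
The models serve here only to fix the meaning of ``often''.

Assume countable fan tightness, and let the sets $A_n$ be as in $(\mathrm L)$. For
each $k$, choose finite sets $F^k_n\sub A_n$, $n\ge k$, whose union has $x$ in its
closure. Each neighborhood of $x$ meets infinitely many of the sets
$F_n=\bigcup_{k\le n}F^k_n$. Conversely, given arbitrary sets $A_n$ with
$x\in\overline{A_n}$, apply $(\mathrm L)$ to the sets $\bigcup_{k\ge n}A_k$. Assign
each point selected at step $n$ to some $A_k$, $k\ge n$, that contains it. Each $A_k$
receives finitely many points.

Assume groupable fan tightness, and let the sets $A_n$ be as in $(\mathrm L)$. If
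$x\in A_n$ for all $n$, take $F_n=\{x\}$. Otherwise, we may ignore finitely many
terms and assume that $x\notin A_0$. Let $P_0,P_1,\dots$ be the partition given by
the definition. For each $n$, all but finitely many $P_j$ are contained in $A_n$. Let
$F_n$ be one of them with $j\ge n$.

Finally, assume $(\mathrm L)$ with ``all but finitely many'', and let
$x\in\overline{A_n}\sm A_n$ for all $n$. Applying $(\mathrm L)$ to constant
sequences, we may assume that each $A_n$ is countable. Write
$\bigcup_nA_n=\{a_0,a_1,\dots\}$, and apply $(\mathrm L)$ to the sets
$\bigcup_{k\ge n}A_k\sm\{a_0,\dots,a_{n-1}\}$. Some subsequence of the selected
finite sets consists of nonempty, pairwise disjoint sets. These form the required
partition, once their points are assigned to the sets $A_k$ as before.
\end{proof}

Let $\cW$ be an ultrafilter, possibly principal, on a countable set $\Omega$. Call a
family $\cF\sub P(\Omega)$ \emph{tame over} $\cW$ if for each decreasing sequence of
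sets $C_n\in\cW$ there are finite sets $F_n\sub C_n$ such that each member of $\cF$
often meets $F_n$. The following lemma is the heart of the proof.

\begin{lem}\label{tame}
Assume that the families $\cF_1,\dots,\cF_d\sub P(\Omega)$ are closed under finite
intersections and are tame over $\cW$. Then the family
$$\{A_1\cap\dots\cap A_d: A_1\in\cF_1,\dots,A_d\in\cF_d\}$$
is tame over $\cW$.
\end{lem}

\begin{proof}
Let $C_0\supseteq C_1\supseteq\cdots$ be members of $\cW$. For $w\in\Omega$, the set
$$O_w=\{(A_1,\dots,A_d): w\in A_1\cap\dots\cap A_d\}$$
is open in $P(\Omega)^d$. Put $\cU_n=\{O_w:w\in C_n\}$. We verify the hypothesis of
Lemma~\ref{select} for the set $\cF_1\times\dots\times\cF_d$.

Let $Q$ be a countable set disjoint from $\bigcap_n\bigcup\cU_n$. If
$(A_1,\dots,A_d)\in Q$, then $A_1\cap\dots\cap A_d$ is disjoint from some $C_n$, and
so $A_i\notin\cW$ for some $i$. Let $\cA_i$ be the set of those $i$th coordinates of
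members of $Q$ that are not in $\cW$. By (R2), it suffices to show that $\cF_i$ is
separated from $\cA_i$ for each $i$.

This is clear if $\cA_i$ is empty. Otherwise, write $\cA_i=\{B_0,B_1,\dots\}$. The
sets $\Omega\sm(B_0\cup\dots\cup B_n)$ decrease and belong to $\cW$. Since $\cF_i$ is
tame over $\cW$, Lemma~\ref{control} shows that $\cF_i$ is separated from $\cA_i$.

By Lemma~\ref{select}, there are finite sets $F_n\sub C_n$ such that each member of
$\cF_1\times\dots\times\cF_d$ is often in $\bigcup_{w\in F_n}O_w$. This is the
required selection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{monotone}, the factors satisfy $(\mathrm L)$ at every point, and we must
verify $(\mathrm L)$ at a point $x=(x_1,\dots,x_d)$ of $X$. Let
$A_0\supseteq A_1\supseteq\cdots$ have $x$ in their closures. By countable tightness,
there is a countable set $\Omega\sub X$ such that $x\in\overline{A_n\cap\Omega}$ for
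all $n$. Let $p_i\colon\Omega\to X_i$ be the projection, and let
$$\cF_i=\{p_i^{-1}[U]:U\text{ is a neighborhood of }x_i\}.$$
The sets $A_n\cap\Omega$ and the members of $\cF_1,\dots,\cF_d$ together have the
finite intersection property. Let $\cW$ be an ultrafilter on $\Omega$ containing them
all.

Each $\cF_i$ is tame over $\cW$. Indeed, let $C_n\in\cW$ be decreasing. As
$\cF_i\sub\cW$, the point $x_i$ is in the closure of each $p_i[C_n]$. Apply
$(\mathrm L)$ to these sets, and lift the selected points to $C_n$.

Apply Lemma~\ref{tame} to the sequence $A_n\cap\Omega$. We obtain finite sets
$F_n\sub A_n$ such that each product of neighborhoods of $x_1,\dots,x_d$ often meets
$F_n$.
\end{proof}

A free filter $\cF$ on $\N$ is a \emph{$P^+$-filter} if the space
$\N\cup\{\infty\}$, where the points of $\N$ are isolated and $\cF$ gives the
neighborhoods of $\infty$, has countable fan tightness. The diagonal in the product
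of two such spaces is the space of the filter generated by the two filters.

\begin{cor}
In the Miller model, every proper filter generated by two $P^+$-filters is a
$P^+$-filter.\qed
\end{cor}

A space is \emph{Fr\'echet} if each point in the closure of a set is the limit of a
sequence from that set. It is \emph{strongly Fr\'echet} if for each decreasing
sequence of sets $A_n$ with $x\in\overline{A_n}$ there are points $a_n\in A_n$
converging to $x$. Nogura \cite{Nogura} asked whether a Fr\'echet product of two
strongly Fr\'echet spaces must be strongly Fr\'echet. The answer is negative under the
Continuum Hypothesis \cite{Simon} and positive under the Open Coloring Axiom
\cite{Tod}. The positive answer is a special case of Theorem~\ref{main}.

\begin{cor}
In both models, a Fr\'echet product of finitely many strongly Fr\'echet spaces is
strongly Fr\'echet.
\end{cor}

\begin{proof}
Strongly Fr\'echet spaces satisfy $(\mathrm L)$, and Fr\'echet spaces have countable
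tightness. Thus the product satisfies $(\mathrm L)$. Let $A_n$ be decreasing sets with
$x\in\overline{A_n}$. We may assume that $x\notin A_0$. Choose finite sets
$F_n\sub A_n$ and a sequence in $\bigcup_nF_n$ converging to $x$. This sequence takes
each value only finitely many times, so each $A_n$ contains all but finitely many of
its terms. A subsequence is as required.
\end{proof}

\section{Selections from dense sets}

Call a space \emph{densely separable} if each of its dense subsets contains a
countable dense subset. This condition is necessary for M-separability. It holds in
all spaces with a countable network, and in particular in countable spaces.

For a countable space $X$, let $\cT(X)\sub P(X)$ be the family of all sets with
nonempty interior.

\begin{thm}\label{Hsep}
In the Laver model:
\begin{enumerate}
\item A countable space $X$ is H-separable if, and only if, $\cT(X)$ is Hurewicz.
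\item Every densely separable product of finitely many H-separable spaces is
H-separable.
\end{enumerate}
\end{thm}

\begin{proof}
Let $X$ be countable and H-separable, and let $\cA$ be a nonempty countable family of
sets with empty interior. List $\cA$ as $A_0,A_1,\dots$, with each member occurring
infinitely many times. Choose finite subsets $F_n$ of the dense sets $X\sm A_n$ such
that each nonempty open set meets all but finitely many $F_n$. The compact sets
$$\{A\sub X: A\cap F_n\neq\emptyset\text{ for all }n\ge k\},\qquad k\in\N,$$
cover $\cT(X)$ and are disjoint from $\cA$. Thus $\cT(X)$ is separated from every
countable set disjoint from it.

Now let $X_1,\dots,X_d$ be countable and H-separable, and put
$\cT=\prod_i\cT(X_i)$. By (R2), the set $\cT$ is separated from every countable set
disjoint from it. Lemma~\ref{select} therefore applies to every sequence of covers of
$\cT$ by open subsets of $\prod_iP(X_i)$. Hence $\cT$ is Hurewicz.

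Conversely, assume that $X_1,\dots,X_d$ are countable and that $\cT$ is Hurewicz. Let
$D_0,D_1,\dots$ be dense in $\prod_iX_i$. For each $n$, the open sets
$$\{(A_1,\dots,A_d):w\in A_1\times\dots\times A_d\},\qquad w\in D_n,$$
cover $\cT$. The Hurewicz property gives finite sets $F_n\sub D_n$ such that each
nonempty open box meets all but finitely many $F_n$. This proves (1), and also (2)
for countable factors.

In the general case of (2), we may assume that the given dense sets $D_n$ are
countable. The projections of $\bigcup_nD_n$ are countable dense subspaces of the
factors, and so they are H-separable. Their product is dense in the whole product and
contains all $D_n$. The countable case now gives the required selection.
\end{proof}

Once the first paragraph of this proof is available, one can use the main lemma of
\cite{Z19} in place of Lemma~\ref{select}. Together with \cite{Tsaban},
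Theorem~\ref{Hsep} gives a characterization that involves no sequences: in the Laver
model, a countable space $X$ is H-separable exactly when every large open cover of
$\cT(X)$ has a groupable subcover.

The remaining results concern the following property:
\begin{quote}
$(\mathrm D)$\quad For each decreasing sequence of dense sets $D_n$, there are finite
sets $F_n\sub D_n$ such that each nonempty open set often meets $F_n$.
\end{quote}
In the Miller model, $(\mathrm D)$ is equivalent to M-separability, by the argument
for countable fan tightness in Lemma~\ref{monotone}. In the Laver model it is
mH-separability, which implies M-separability by the same argument.

To verify $(\mathrm D)$ in a densely separable space, fix a countable set $\Omega$
such that every $D_n\cap\Omega$ is dense. It suffices to find, for each $x\in\Omega$,
finite sets $F^x_n\sub D_n$ such that each neighborhood of $x$ often meets $F^x_n$.
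For then we may take $F_n$ to be the union of the sets $F^x_n$ over the first $n$
points $x$ of $\Omega$.

\begin{thm}\label{Frechet}
Let $X=X_1\times\dots\times X_d$ be densely separable. Assume that each factor is
Fr\'echet or satisfies $(\mathrm L)$ at every point. Then $X$ satisfies $(\mathrm D)$.
In particular, finite products of countable Fr\'echet spaces are M-separable in the
Miller model and mH-separable in the Laver model.
\end{thm}

\begin{proof}
Fix decreasing dense sets $D_n$, a set $\Omega$ as above, and
$x=(x_1,\dots,x_d)\in\Omega$. Define $p_i$ and $\cF_i$ as in the proof of
Theorem~\ref{main}.

If $(\mathrm L)$ holds at $x_i$, let $\cG_i$ be the family of open neighborhoods of
$x_i$. Otherwise, $X_i$ is Fr\'echet and $x_i$ is not isolated. In this case, fix a
sequence in $X_i\sm\{x_i\}$ converging to $x_i$, and let $\cG_i$ be the family of open
sets containing all but finitely many of its terms. Each $\cG_i$ consists of nonempty
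open sets and is closed under finite intersections. By density, there is an
ultrafilter $\cW$ on $\Omega$ containing all sets $D_n\cap\Omega$ and all sets
$p_i^{-1}[O]$, where $i\le d$ and $O\in\cG_i$.

By Lemma~\ref{tame}, it suffices to show that each $\cF_i$ is tame over $\cW$. If
$(\mathrm L)$ holds at $x_i$, this follows as before. In the other case we adapt the
proof, due to Barman and Dow \cite{BD11}, that separable Fr\'echet spaces are
M-separable.

Let $C_n\in\cW$ be decreasing, and put $B_n=p_i[C_n]$. The set $B_n$ meets every
member of $\cG_i$, so its closure contains infinitely many terms of the fixed
sequence. Choose a subsequence $y_n\in\overline{B_n}$, and open sets $O_n\ni y_n$
with $x_i\notin\overline{O_n}$. Then $y_n\in\overline{B_n\cap O_n}$, and so $x_i$ is
in the closure of $\bigcup_n(B_n\cap O_n)$. Take a sequence in this union converging
to $x_i$. It has only finitely many terms in each $O_n$, and therefore each $B_n$
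contains all but finitely many of its terms. Pass to a subsequence $b_n\in B_n$, and
lift each $b_n$ to a point $c_n\in C_n$. The sets $F_n=\{c_n\}$ witness tameness.
\end{proof}

When one factor is a locally convex vector space, the other needs no local
assumption.

\begin{thm}\label{convex}
Let $E$ be a real locally convex space and let $Y$ be a space such that $E\times Y$
is densely separable. If $E$ and $Y$ satisfy $(\mathrm D)$, then so does $E\times Y$.
In particular, in the Miller model, $E\times Y$ is M-separable whenever both factors
are.
\end{thm}

\begin{proof}
Fix decreasing dense sets $D_n$ and a set $\Omega$ as above. We may assume that
$D_n\sub\Omega$. Let $E_0$ be the rational linear span of the projection of $\Omega$
to $E$, and let $Y_0$ be the projection of $\Omega$ to $Y$. These countable dense
subspaces satisfy $(\mathrm D)$. Fix $(a,y)\in\Omega$.

Let $\cF$ consist of the traces on $E_0$ of the convex symmetric neighborhoods of
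$0$, and let $\cG$ consist of the traces on $Y_0$ of the neighborhoods of $y$. Let
$\cK$ be the family of all symmetric subsets of $E_0$ that contain $0$ and are closed
under rational convex combinations. Then $\cK$ is compact and $\cF\sub\cK$. We need an
analogue of B.~H.~Neumann's lemma on covering a group by cosets.

\smallskip
\emph{Claim.} If $V_1,\dots,V_r\in\cK$ and $V_1\cup\dots\cup V_r$ has nonempty
interior in $E_0$, then some $V_i$ is a neighborhood of $0$ in $E_0$.
\smallskip

Suppose that $g+O\sub V_1\cup\dots\cup V_r$, where $g\in E_0$ and $O\in\cF$, and that
no $V_i$ is a neighborhood of $0$. Let $N=r+1$, and choose $h_i\in O$ with
$\frac{1}{2rN}h_i\notin V_i$. For $t\in\{0,\dots,r\}^r$, the point
$$g_t=g+\frac1{rN}(t_1h_1+\dots+t_rh_r)$$
belongs to $g+O$. If $t$ and $t'$ differ exactly in coordinate $i$, then $g_t$ and
$g_{t'}$ are not both in $V_i$. Otherwise half of their difference would be in $V_i$,
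and hence so would $\frac{1}{2rN}h_i$. Thus $g_t\in V_i$ for at most $N^{r-1}$ vectors
$t$. Since $rN^{r-1}<N^r$, some $g_t$ is in no $V_i$. This contradiction proves the
claim.

In $P(E_0)\times P(Y_0)$, let $\cU_n$ be the family of the open sets
$$\{(V,B): w\in(a+V)\times B\},\qquad w\in D_n.$$
By Lemma~\ref{select}, it suffices to separate $\cF\times\cG$ from a countable set $Q$
disjoint from $\bigcap_n\bigcup\cU_n$. Divide the pairs $(V,B)\in Q$ into three
classes.

The first class consists of the pairs with $V\notin\cK$. The compact set $\cK$
separates $\cF$ from their first coordinates.

The second class consists of the pairs where $V\in\cK$ and $V$ is not a neighborhood
of $0$ in $E_0$. By the claim, finite unions of their first coordinates have dense
complements in $E_0$. By $(\mathrm D)$ for $E_0$ and Lemma~\ref{control}, the family
$\cF$ is separated from these first coordinates.

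In each remaining pair, $V$ is a neighborhood of $0$ in $E_0$. For finitely many such
pairs $(V_j,B_j)$, there is $n$ such that $D_n$ is disjoint from
$(a+\bigcap_jV_j)\times\bigcup_jB_j$. As $D_n$ is dense in $E_0\times Y_0$, the set
$\bigcup_jB_j$ has empty interior in $Y_0$. By $(\mathrm D)$ for $Y_0$ and
Lemma~\ref{control}, the family $\cG$ is separated from the second coordinates of the
pairs in this class.

By (R1) and (R2), the set $\cF\times\cG$ is separated from $Q$.
\end{proof}

\begin{rem}
None of Theorems~\ref{main}, \ref{Hsep}, \ref{Frechet}, and~\ref{convex} has a ZFC
analogue. Under the Continuum Hypothesis there are $\gamma$-sets $Z$ and $Z'$ whose
product is not Menger \cite{MTZ}. The spaces $C_p(Z)$ and $C_p(Z')$ are locally
convex, Fr\'echet, and H-separable, and have groupable fan tightness. Their product
$C_p(Z\oplus Z')$ has a countable network, but is not M-separable and does not have
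countable fan tightness \cite{Arh,BBM,KS,Sch}. Suitable countable dense subspaces give
countable counterexamples.

The two models in Theorem~\ref{main} cannot be interchanged. Part (1) fails whenever
$\mathfrak b=\mathfrak d$ \cite{RZ10}, and thus in the Laver model. Part (2) fails in
the Miller model, where there are two $\gamma$-sets whose product is not Hurewicz
\cite{RZ19}.
\end{rem}

\begin{rem}
Theorem~\ref{main} extends to countably infinite products of countable tightness.
Given decreasing sets $A_n$, apply it to their projections to the first $d$
coordinates, lift the selections to finite sets $F^d_n\sub A_n$, and take
$F_n=\bigcup_{d\le n}F^d_n$.

Theorems~\ref{Frechet} and~\ref{convex} use additional structure on the factors, and
we make no claim about products of arbitrary M-separable spaces. We do not know
whether, in the Miller model, the product of two countable M-separable topological
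groups is M-separable.
\end{rem}

\end{document}
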